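\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\eqdef}{\stackrel{\text{\tiny def}}{=}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\len}[1]{\|#1\|_2}

\begin{document}
\title[Energy Games in Pseudo-Polynomial Time]{A Short Proof of the
  Pseudo-Polynomial Bounds for Fixed-Dimensional Energy Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that energy games of fixed
dimension can be solved in pseudo-polynomial time, and that the given
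initial credit problem in arbitrary dimension is in
\textsf{2-EXPTIME} (Jurdzi\'nski, Lazi\'c, and Schmitz, 2015).  We
start from any finite invariant of the game, however large, and obtain
a strategy with small energy levels by imitating the moves available
at its extreme points.  The proof also improves the known bounds: in
dimension~$d$, with $n$ vertices and weights bounded by~$W$, an
initial credit of $(dnW)^{O(d)}$ wins whenever some credit does, and
this can be decided in time $(dnW)^{O(d^2)}$.

\smallskip\noindent\textsc{Key Words.} Energy game, bounding game,
initial credit, approachability
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

\subsubsection*{Multi-Dimensional Energy Games\nopunct} model a
controller that must never run out of any of $d$ resources.  Two
players move a token in a finite graph $(V,E)$, each edge adds an
integer vector to the current stock, and Player~1 loses if an entry of
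the stock becomes negative.  One may ask whether she wins with some
initial stock (\emph{arbitrary initial credit}), whether she wins with
a specified one (\emph{given initial credit}), and which winning
stocks are minimal (the \emph{Pareto limit}).

The first problem is \textsf{coNP}-complete~\cite{CDHR10}.  The second
was shown decidable, with a non-elementary bound, by Br\'azdil,
Jan\v{c}ar, and Ku\v{c}era~\cite{BJK10}, and Chaloupka~\cite{Cha13}
solved it in polynomial time for $d=2$ and unit weights.
Jurdzi\'nski, Lazi\'c, and Schmitz~\cite{JLS15} then proved the
theorem that concerns us here.  Writing $\|E\|$ for the largest
absolute value on an edge, they solved the first problem in time
$O(|V|\cdot\|E\|)^{O(d^4)}$ and the other two in time
$O(|V|\cdot\|E\|)^{2^{O(d\log d)}}$.

The core of their work is a \emph{small hypercube property}: if
Player~1 can keep the accumulated weight bounded, then she can keep it
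within $(4|V|\cdot\|E\|)^{2(d+2)^3}$.  Its proof introduces a
first-cycle game coloured by perfect half-spaces, and transfers the
strategies of both players from that game to the infinite one.  The
transfer for Player~1 maintains $d$ counters for every cycle weight,
and controls them by shifts and cancellations, which rest on Weyl's
theorem and on small solutions of integer linear systems.  Colcombet,
Jurdzi\'nski, Lazi\'c, and Schmitz~\cite{CJLS17} later gave a chain of
reductions to mean-payoff games, which lowers the exponent for
arbitrary initial credit to $O(d^3\log d)$.  Their proof relies on the
same construction for Player~1, and we know of no earlier proof that
avoids it.

\subsubsection*{Contributions.}
We reprove the three complexity bounds of~\cite{JLS15} (see
Theorem~\ref{th-main}) and the small hypercube property
(Corollary~\ref{cor-cube}).  The first-cycle game and the two strategy
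transfers are replaced by a single induction, whose step is a
telescoping sum and the expansion of a square.  From outside we need
only Dickson's Lemma, the usual solution of finite safety games, and
elementary Euclidean geometry.

The exponent in the size of the hypercube, and of a sufficient initial
credit, drops from $2(d+2)^3$ to $2d+2$, at the price of a factor
$O(\sqrt d)$ in the base.  A linear exponent is necessary
(Example~\ref{ex-lower}).  The time bound for arbitrary initial credit
becomes $(d\cdot|V|\cdot\|E\|)^{O(d^2)}$.

\subsubsection*{Overview.}
If Player~1 wins at all, and may discard energy, then she can stay
inside a finite set of configurations.  We make no attempt to bound
this set.  Instead she uses it as a table of moves: to stop the energy
from drifting in a direction~$\vec h$, she plays at each vertex as if
she were in a configuration of the set that is furthest in
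direction~$\vec h$.  Every cycle that she then forms either makes
progress against~$\vec h$ or is orthogonal to~$\vec h$, and the
orthogonal cycles pose the same problem in a smaller dimension.

Several ingredients are borrowed.  Opposing the current total and
measuring progress by its Euclidean length is Blackwell's
approachability argument~\cite{Bla56}; Chatterjee and
Velner~\cite{CV13} run such an argument in phases for mean-payoff
games.  From~\cite{JLS15} we take bounding games, lossy self-loops,
the idea of descending through subspaces spanned by small vectors, and
the observation that a change of strategy spoils at most $|V|$ cycles.
The step from arbitrary to given credit is Rackoff's
induction~\cite{Rac78}, as in~\cite{BJK10,JLS15}.  Our rounding of
directions is in the spirit of Frank and Tardos~\cite{FT87}.  Related
questions without control states are studied as balancing
games~\cite{Spe77,CDE26}.  What we add is the use of the extreme
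points of an arbitrary finite invariant, and a rounding whose costs
telescope over the dimensions.

After the definitions in Section~\ref{sec-games}, we state the key
lemma in Section~\ref{sec-bounds} and derive all the results from it.
Sections~\ref{sec-flats} and~\ref{sec-pointing} prove that lemma.

\section{Multi-Weighted Games}\label{sec-games}

\subsection{Game Graphs}
A \emph{game graph} $(V,E,d)$ has a finite set $V=V_1\uplus V_2$ of
vertices and a finite set $E\subseteq V\times\Z^d\times V$ of edges,
at least one of which leaves each vertex.  The \emph{weight} of an
edge $(v,\vec w,v')$ is~$\vec w$, and that of a finite path is the sum
over its edges.  A \emph{play} is an infinite path, in which
Player~$p$ selects the next edge whenever the current vertex is
in~$V_p$.  Strategies may depend on the whole history.  The
\emph{total weight} at some moment is the weight of the path played so
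far.

We call $\|\vec a\|\eqdef\max_i|\vec a(i)|$ the \emph{norm} of a
vector, and its Euclidean norm $\len{\vec a}$ its \emph{length}.
Vectors are compared entrywise, $\vec e_i$ is the $i$th unit vector,
and $\vec 1\eqdef(1,\dots,1)$.  Let $\|E\|$ be the least positive
integer that bounds the norms of all edge weights, so that
$|E|\leq|V|^2(2\|E\|+1)^d$.  We assume $d\geq2$, padding with a zero
coordinate if necessary.

A family $(X_v)_{v\in V}$ of subsets of $\Z^d$ is an \emph{invariant}
if, whenever $\vec x\in X_v$, we have $\vec x+\vec w\in X_{v'}$ for
some edge $(v,\vec w,v')$ in case $v\in V_1$, and for all edges
$(v,\vec w,v')$ in case $v\in V_2$.

\subsection{Energy Games}
In the \emph{energy game} with initial credit $\vec b\in\N^d$, the
\emph{energy level} is $\vec b$ plus the total weight, and Player~1
wins if it is always at least~$\vec 0$.  Let $\Win(v)\subseteq\N^d$ be
the set of credits with which she has a winning strategy from~$v$.
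This set is upward closed.  Its minimal elements form the \emph{Pareto
limit}, and there are finitely many of them by Dickson's Lemma.  While
she follows a winning strategy, the energy level at any vertex $v$
lies in $\Win(v)$.  In particular, $(\Win(v))_{v\in V}$ is an
invariant.

In the energy game \emph{capped at} $C\in\N$, every entry of the level
that exceeds $C$ is cut down to~$C$, initially and after each move.  A
win for Player~1 in this game is also a win without the cap.  The
capped game is a safety game on $V\times\{0,\dots,C\}^d$, so an
attractor computation finds all its winning positions in time
polynomial in $|E|\cdot(C+1)^d$.

\subsection{Bounding Games}
Player~1 wins a play of the \emph{bounding game}~\cite{JLS15} if its
total weights form a bounded set.  The bound may depend on the play.

\section{Complexity Upper Bounds}\label{sec-bounds}

For a game graph $(V,E,d)$, we put
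\[
  M\eqdef\sqrt d\cdot|V|\cdot\|E\|
  \qquad\text{and}\qquad
  B\eqdef(15M)^{2d+2}\;.
\]
Note that $B$ is an integer.

\subsection{The Pointing Lemma}
Let $X=(X_v)_{v\in V}$ be any family of finite subsets of~$\Z^d$.  The
\emph{pointing game} over $X$ starts at a vertex $v_0$ with
$X_{v_0}\neq\emptyset$, and disregards the ownership of vertices.  At
a vertex~$v$,
\begin{itemize}
\item Player~1 \emph{points} at a vector $\vec x\in X_v$, and
\item Player~2 \emph{answers} with an edge $(v,\vec w,v')$ such that
  $\vec x+\vec w\in X_{v'}$.
\end{itemize}
The game continues from~$v'$, or stops if there is no answer.  In the
next round she may point anywhere in~$X_{v'}$.  Always pointing at
$\vec x+\vec w$ would bound the total weight by the diameter of~$X$,
but she can achieve a bound that does not depend on~$X$.

\begin{lemma}[Pointing Lemma]\label{lem-point}
In every pointing game on $(V,E,d)$, Player~1 has a strategy under
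which the total weight always has norm at most~$B$.
\end{lemma}

We prove this in Section~\ref{sec-pointing}.  Its most direct
consequence is the small hypercube property, which we record although
our treatment of energy games does not need it.

\begin{corollary}\label{cor-cube}
If Player~1 wins the bounding game from~$v_0$, then she can keep the
norm of the total weight at most~$B$.  Hence bounding games can be
solved in time $(d\cdot|V|\cdot\|E\|)^{O(d^2)}$.
\end{corollary}

\begin{proof}
Call a vertex \emph{tame} if some strategy of Player~1 from it
enforces a single bound on all plays.  Suppose that $v_0$ is tame, and
let $X_v$ be the set of total weights with which such a strategy can
reach~$v$.  This is a finite invariant.  Player~1 now consults the
strategy of Lemma~\ref{lem-point}.  When it points at $\vec x\in X_v$
and $v\in V_1$, she takes an edge that is a legal answer.  When
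$v\in V_2$, every outgoing edge is a legal answer.  The norm thus
stays at most~$B$.

It remains to see that Player~2 wins from every vertex that is not
tame.  Let $R$ be a bound that Player~1 can enforce from all tame
vertices.  From any other vertex and for any $m\in\N$, by determinacy
of safety games, he can force the norm above $m+\|E\|+R$.  Let him
follow such a strategy until the norm first exceeds~$m$.  The vertex
reached is not tame, since otherwise she could keep the norm at most
$m+\|E\|+R$ forever.  So he can do this for $m=1,2,\dots$ in
succession, measuring weights afresh each time.  The play then has
segments whose weights have arbitrarily large norms, and he wins.

For the time bound, solve the safety game on
$V\times\{-B,\dots,B\}^d$.
\end{proof}

\subsection{Solving Energy Games}

\subsubsection{Arbitrary Initial Credit.}
Here the finite family comes from the Pareto limits.

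\begin{proposition}\label{pr-arb}
If $\Win(v_0)\neq\emptyset$, then Player~1 wins from $v_0$ with credit
$B\cdot\vec1$, even in the energy game capped at~$2B$.
\end{proposition}

\begin{proof}
Let $R$ bound the norms of the minimal elements of all the sets
$\Win(v)$, and put
$X_v\eqdef\{\vec x\in\Win(v):\|\vec x\|\leq R+\|E\|\}$.  Add
self-loops of weights $-\vec e_1,\dots,-\vec e_d$ at every vertex,
which does not change~$B$.  Alongside the real play, Player~1
simulates the pointing game over $X$ on this larger graph, using the
strategy of Lemma~\ref{lem-point}.  Suppose that it points at
$\vec x\in X_v$.
\begin{itemize}
\item If $\vec x$ is not minimal in $\Win(v)$, then
  $\vec x-\vec e_i\in X_v$ for some~$i$.  The answer is the loop of
  weight $-\vec e_i$, and the real play waits.
\item If $\vec x$ is minimal, then a real move is made.  Since $\Win$
  is an invariant, she can ensure, whoever owns~$v$, that this move
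  $(v,\vec w,v')$ satisfies $\vec x+\vec w\in\Win(v')$.  As
  $\|\vec x\|\leq R$, we have $\vec x+\vec w\in X_{v'}$, and this edge
  is the answer.
\end{itemize}
The total weight $\vec t$ of the simulated play always satisfies
$\vec0\leq B\cdot\vec1+\vec t\leq2B\cdot\vec1$.  In particular, the
real play never waits forever.  The real capped level stays at least
$B\cdot\vec1+\vec t$, because the extra loops only lower~$\vec t$ and
the cap cuts no entry to less than~$2B$.
\end{proof}

\subsubsection{Given Initial Credit.}
Put $K_k\eqdef B^{(4d^2)^k}$.  For $I\subseteq\{1,\dots,d\}$, let
$\vec b[I,K]$ be the vector that agrees with $\vec b$ on $I$ and has
all its other entries equal to~$K$.

\begin{proposition}\label{pr-given}
If $\vec b\in\Win(v_0)$ and $|I|=k<d$, then
$\vec b[I,K_k]\in\Win(v_0)$.
\end{proposition}

\begin{proof}
We use induction on~$k$.  The case $k=0$ follows from
Proposition~\ref{pr-arb}, so let $k\geq1$ and $K\eqdef K_{k-1}$.  Call
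a pair $(v,\vec a)\in V\times\Z^I$ \emph{dead} if $\vec a$ is not the
restriction to $I$ of a vector in $\Win(v)$.  Call any other pair
\emph{high} if $\vec a(i)\geq K$ for some~$i$, and \emph{low}
otherwise.  The induction hypothesis for $I\setminus\{i\}$ and upward
closure give:
\begin{itemize}
\item[$(*)$] if $(v,\vec a)$ is high, then every vector that equals
  $\vec a$ on $I$ and is at least $K$ elsewhere lies in $\Win(v)$.
\end{itemize}
We may therefore assume that $(v_0,\vec b|_I)$ is low.

Form a game graph $G'$ whose vertices are the low pairs, each owned by
the owner of its first component, together with a vertex $\top$ that
stands for all high pairs and a vertex $\bot$ that stands for all dead
ones.  For every low $(v,\vec a)$ and every $(v,\vec w,v')\in E$, an
edge of weight $\vec w$ leads from $(v,\vec a)$ to the vertex for
$(v',\vec a+\vec w|_I)$.  The vertices $\top$ and $\bot$ have only
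self-loops, of weights $\vec0$ and $-\vec1$ respectively.  There are
at most $|V|K^k+2\leq|V|K^d$ vertices, so the bound $B'$ associated
with $G'$ satisfies
\[
  K+B'\leq K+B\cdot K^{d(2d+2)}\leq K^{2d^2+2d+2}\leq K^{4d^2}=K_k\;.
\]

Player~1 wins in $G'$ from $(v_0,\vec b|_I)$ with credit~$\vec b$: she
copies a winning strategy of the original game, which never meets a
dead pair.  By Proposition~\ref{pr-arb}, she also has a strategy that
wins there with credit $B'\cdot\vec1$, and it necessarily
avoids~$\bot$.  Let her copy this strategy in the original game,
starting with credit $\vec b[I,K_k]$.  The entries in $I$ stay
non-negative because no dead pair is met, and the others stay at least
$K_k-B'\geq K$.  If $\top$ is ever reached, then by~$(*)$ she can
switch to a winning strategy.
\end{proof}

\subsubsection{The Algorithms.}
Each of the three problems now amounts to solving one capped game.  We
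do not count the time needed to read a given credit.

\begin{theorem}\label{th-main}
For energy games on game graphs $(V,E,d)$, deterministic algorithms
\begin{enumerate}
\item decide the arbitrary initial credit problem in time
  $(d\cdot|V|\cdot\|E\|)^{O(d^2)}$, hence in time
  $(2|V|\cdot\|E\|)^{O(d^2\log d)}$;
\item decide the given initial credit problem in time
  $(2|V|\cdot\|E\|)^{2^{O(d\log d)}}$;
\item compute the Pareto limit in time
  $(2|V|\cdot\|E\|)^{2^{O(d\log d)}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For~(1), by Proposition~\ref{pr-arb} it suffices to solve the game
capped at~$2B$.

For (2) and~(3), let $C\eqdef K_{d-1}$.  By Proposition~\ref{pr-given}
with $k=d-1$, a winning credit remains winning when any one entry is
replaced by~$C$.  Hence each $\Win(v)$ is closed under capping at~$C$.
Since $\Win$ is an invariant, Player~1 can stay inside it in the game
capped at~$C$, so that game has the same winning credits as the
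original one.  Moreover, all minimal winning credits lie in
$\{0,\dots,C\}^d$.  Solving the capped game thus settles both
problems, and $(C+1)^d\leq(2|V|\cdot\|E\|)^{2^{O(d\log d)}}$.
\end{proof}

\begin{example}\label{ex-lower}
The exponent in Proposition~\ref{pr-arb} has to grow linearly
with~$d$.  Let $d\geq3$ and $W\geq1$, and take two vertices $p,q$ of
Player~1.  The loops at $p$ have weights $\vec e_2+\vec e_3-\vec e_1$
and $\vec e_{i+1}-W\vec e_i$ for $3\leq i<d$, and the loop at $q$ has
weight $\vec e_1-\vec e_2$.  An edge from $p$ to $q$ has weight
$-\vec e_d$, and an edge back has weight~$\vec0$.  The credit
$W^{d-3}\vec e_1$ wins from~$p$, since a round trip can restore it.

Conversely, the first two entries of the energy level $\vec a$ have a
constant sum~$S$.  In a winning play every stay at a vertex is finite,
and every round trip changes $\sum_{i\geq3}W^{i-3}\vec a(i)$ by at
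most $S-W^{d-3}$.  Hence $S\geq W^{d-3}$.
\end{example}

\section{Flats}\label{sec-flats}

Player~1 will need to push against a unit vector~$\vec u$.  A cycle of
weight $\vec c$ with $\vec u\cdot\vec c<0$ is of little use if this
product is tiny.  In this section we round $\vec u$ to a vector
$\vec h$ that is exactly orthogonal to all such weights.

\subsection{Flats and Their Sizes}
A vector is \emph{short} if it lies in $\Z^d$ and has length at
most~$M$.  The weights of simple paths and of simple cycles are short.
A \emph{flat} is a linear subspace of $\R^d$ spanned by short vectors;
for instance, $\{\vec0\}$ and $\R^d$ are flats.  The \emph{size} of a
flat $L$ of dimension $k$ is
\[
  s(L)\eqdef\max\frac{(3M)^k}{\mathrm{vol}(\vec c_1,\dots,\vec c_k)}\;,
\]
where the maximum is over the bases of $L$ that consist of short
vectors, and $\mathrm{vol}$ is the $k$-dimensional volume of the
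parallelepiped that they span, taken to be $1$ when $k=0$.

Appending a vector to a basis multiplies the volume by the distance of
that vector from the span.  So, if $\vec c$ is short and at distance
$\delta>0$ from a flat~$L$, then $\delta\leq M$ and
\begin{equation}\label{eq-size}
  s(L+\R\vec c)\geq\frac{3M}{\delta}\,s(L)\;.
\end{equation}
Any flat containing $L$ is reached by such extensions, so $s$ is
increasing with respect to inclusion.  Also, each volume above is at
least~$1$, since its square is the Gram determinant of independent
integer vectors.  Therefore
\begin{equation}\label{eq-range}
  1\leq s(L)\leq(3M)^d\;.
\end{equation}

\subsection{Rounding a Direction}

\begin{lemma}\label{lem-round}
Let $L$ be a flat and let $\vec u\in L$ have length~$1$.  There are a
flat $L'\subsetneq L$ and a vector $\vec h\in\R^d$ such that, with
$r\eqdef s(L)/s(L')\geq1$, for every short $\vec c\in L$:
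\begin{enumerate}
\item if $\vec h\cdot\vec c=0$, then $\vec c\in L'$;
\item if $\vec h\cdot\vec c<0$, then $\vec u\cdot\vec c\leq-M/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\vec u_F$ for the orthogonal projection of $\vec u$ on a
subspace~$F$.  Let $L'$ be maximal among the flats $F\subseteq L$ with
$\len{\vec u_F}<s(F)/s(L)$.  The flat $\{\vec0\}$ has this property
and $L$ does not, so $L'$ exists and differs from~$L$.  Put
$\vec h\eqdef\vec u-\vec u_{L'}$.  As $\vec h$ is orthogonal to~$L'$,
both assertions hold for $\vec c\in L'$.

Let $\vec c\in L\setminus L'$ be short, at distance $\delta$
from~$L'$, and let $F\eqdef L'+\R\vec c$.  By maximality
and~\eqref{eq-size}, we have
$\len{\vec u_F}\geq s(F)/s(L)\geq3M/(\delta r)$, whereas
$\len{\vec u_{L'}}<1/r$.  The vector $\vec u_F-\vec u_{L'}$ is the
projection of $\vec h$ on~$F$.  Since $\vec h$ is orthogonal to~$L'$,
this projection has length $|\vec h\cdot\vec c|/\delta$.  Thus
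\[
  |\vec h\cdot\vec c|
  \geq\delta\Bigl(\frac{3M}{\delta r}-\frac1r\Bigr)
  \geq\frac{2M}{r}\;.
\]
This gives the first assertion.  The second follows because
$\vec u\cdot\vec c=\vec h\cdot\vec c+\vec u_{L'}\cdot\vec c
\leq\vec h\cdot\vec c+M/r$.
\end{proof}

\section{Pointing Games}\label{sec-pointing}

We now prove Lemma~\ref{lem-point}.  Vertices with $X_v=\emptyset$ are
never visited, and we ignore them.

\subsection{Steps and Cycles}
A \emph{step} consists of a vector $\vec x\in X_v$ and a legal answer
$(v,\vec w,v')$ to it.  We decompose a play into cycles in the usual
way.  Its steps are pushed on a stack, and as soon as the path on the
stack repeats a vertex, the simple cycle at its top is \emph{closed}
and removed.  What remains on the stack is a simple path, and so has
fewer than $|V|$ steps.  A single stack is used throughout the play.

A \emph{subfamily} $Y$ of $X$ consists of non-empty sets
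$Y_v\subseteq X_v$.  A step as above is a \emph{$Y$-step} if
$\vec x\in Y_v$ and $\vec x+\vec w\in Y_{v'}$.  A \emph{$Y$-cycle} is
a simple cycle of $Y$-steps.

\begin{claim}\label{cl-face}
Let $Y$ be a subfamily, let $\vec h\in\R^d$, and let $Y'_v$ be the set
of those $\vec x\in Y_v$ that maximise $\vec h\cdot\vec x$.  Consider
a $Y$-cycle of weight $\vec c$ in which Player~1 points only
into~$Y'$.  Then $\vec h\cdot\vec c\leq0$, with equality exactly when
it is a $Y'$-cycle.
\end{claim}

\begin{proof}
Let $m_v$ be the maximum at~$v$.  Every step of the cycle has
$\vec h\cdot\vec x=m_v$ and $\vec h\cdot(\vec x+\vec w)\leq m_{v'}$.
So $\vec h\cdot\vec w\leq m_{v'}-m_v$, with equality exactly for
$Y'$-steps.  Sum these inequalities around the cycle.
\end{proof}

\subsection{A Strategy for Player~1}
For a flat~$L$, put
\[
  \beta(L)\eqdef25^{\dim L}\cdot s(L)^2\cdot|V|\cdot M\;.
\]

\begin{claim}\label{cl-main}
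Let $Y$ be a subfamily, and let $L$ be a flat that contains the
weights of all $Y$-cycles.  After any finite history, Player~1 can
continue, pointing only into~$Y$, so that the sum of the weights of
the $Y$-cycles closed from then on always has length at
most~$\beta(L)$.
\end{claim}

\begin{proof}
We use induction on $\dim L$.  If $L=\{\vec0\}$, she may point
anywhere in~$Y$.  Otherwise, write $\beta\eqdef\beta(L)$.  She plays
in phases.

\medskip\noindent\emph{Playing a phase.}
Let $\vec z\in L$ be the value of the sum when the phase begins, and
write $\vec z=\len{\vec z}\,\vec u$ with $\vec u\in L$ of length~$1$
(arbitrary if $\vec z=\vec0$).  Take $L'$, $\vec h$, and $r$ from
Lemma~\ref{lem-round}, and then $Y'$ from Claim~\ref{cl-face}.  The
number $\beta'\eqdef\beta(L')$ satisfies
\begin{equation}\label{eq-beta}
  |V|\cdot M\leq\beta'
  \qquad\text{and}\qquad
  25r^2\beta'\leq\beta\;.
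\end{equation}
By Claim~\ref{cl-face} and Lemma~\ref{lem-round}(1), the weights of
all $Y'$-cycles lie in~$L'$.  Player~1 follows the strategy that the
induction hypothesis provides for $Y'$, $L'$, and the current history.

Call a $Y$-cycle \emph{slack} if it is not a $Y'$-cycle.  The phase
ends once $T\eqdef\lceil4r\beta'/M\rceil$ slack cycles have been
closed in it.  If that never happens, there is no further phase.

\medskip\noindent\emph{The effect of a phase.}
Let $\vec y$ be the sum of the weights of the $Y$-cycles closed so far
in the phase.  The $Y'$-cycles together contribute a vector of length
at most~$\beta'$, and each slack cycle one of length at most~$M$.
By~\eqref{eq-beta}, at all times,
\begin{equation}\label{eq-move}
  \len{\vec y}\leq\beta'+TM\leq(4r+2)\beta'\leq5r\beta'\leq\beta/4\;,
\end{equation}
where we used that $r\geq3$, by~\eqref{eq-size} and $L'\subsetneq L$.

Suppose that the phase ends.  If a slack cycle of weight $\vec c$ was
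played entirely within the phase, then $\vec h\cdot\vec c<0$ by
Claim~\ref{cl-face}, so $\vec u\cdot\vec c\leq-M/r$ by
Lemma~\ref{lem-round}(2).  Any other slack cycle closed in the phase
removes a step that was on the stack when the phase began.  There are
thus fewer than $|V|$ of those, and each satisfies
$\vec u\cdot\vec c\leq M\leq-M/r+2M$.  Hence, at the end of the phase,
\[
  \vec u\cdot\vec y\leq\beta'-TM/r+2|V|\cdot M
  \leq\beta'-4\beta'+2\beta'=-\beta'\;,
\]
and by \eqref{eq-move} and~\eqref{eq-beta},
\begin{equation}\label{eq-square}
  \len{\vec z+\vec y}^2
  \leq\len{\vec z}^2-2\beta'\len{\vec z}+(5r\beta')^2
  \leq\len{\vec z}^2-\beta'\bigl(2\len{\vec z}-\beta\bigr)\;.
\end{equation}

\medskip\noindent\emph{Conclusion.}
By~\eqref{eq-square}, a phase that begins with
$\len{\vec z}\geq\beta/2$ cannot end with a longer sum.
By~\eqref{eq-move}, any other phase can only end with a sum of length
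at most $3\beta/4$.  The sum is initially~$\vec0$, so every phase
begins with $\len{\vec z}\leq3\beta/4$.  By~\eqref{eq-move} again, the
length of the sum never exceeds~$\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-point}]
Apply Claim~\ref{cl-main} to $Y=X$, $L=\R^d$, and the empty history.
Every closed cycle is an $X$-cycle, so the total weight is the sum in
the claim plus the weight of the simple path on the stack.
By~\eqref{eq-range} and $|V|\leq M$, its length, and hence its norm,
is at most
\[
  \beta(\R^d)+M\leq(15M)^{2d}M^2+M\leq B\;.\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec-concl}

Courtois and Schmitz~\cite{CS14} proved that the given initial credit
problem is \textsf{2-EXPTIME}-hard, and \textsf{EXPTIME}-hard in every
fixed dimension $d\geq4$, with weights in binary.  Together with
Theorem~\ref{th-main}, this recovers the completeness results
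of~\cite{JLS15} for both classes.

Proposition~\ref{pr-arb} and Example~\ref{ex-lower} determine the
exponent of $\|E\|$ in a sufficient initial credit up to a constant
factor.  Our algorithm loses a further factor $d$ in the exponent by
exploring a whole hypercube.  We leave open whether the arbitrary
initial credit problem can be decided in time
$(d\cdot|V|\cdot\|E\|)^{O(d)}$.

\end{document}
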